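\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\ox}{\otimes}
\newcommand{\oa}{\oplus}
\newcommand{\oc}{\mathord{!}}
\newcommand{\wn}{\mathord{?}}
\newcommand{\bu}{\mathsf{u}}
\newcommand{\bv}{\mathsf{v}}
\newcommand{\mx}{\mathsf{mx}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\dashvv}{\dashv\!\!\!\!\!\dashv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Exponential Modalities and Complementarity: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett and Srinivasan obtain the complementary systems of $\dagger$-linear logic by splitting binary idempotents on free exponential modalities. This paper gives a short proof of their theorem, with and without the dagger. The two duals of a linear bialgebra differ by an automorphism. Once this is treated as a unary operation, beside the unit and the multiplication, the theorem reduces to one equation which is immediate from cofreeness.

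The proof also corrects one clause of the theorem. Every complementary system is a splitting as claimed, but the idempotent can be sectional on \emph{both} duals if and only if the automorphism preserves the comonoid. This holds for complementary Frobenius algebras, and fails for a four-element system in the category of relations.
\end{abstract}

\section{Introduction}

In linear logic \cite{Gir87}, a hypothesis may be copied or discarded only when it is marked by the exponential modality $\oc$. In a categorical model this makes $\oc A$ a cocommutative comonoid, and the dual modality gives a commutative monoid $\wn A$. The modalities are free when these structures are universal \cite{Laf88}. Copying and discarding also describe observables in categorical quantum mechanics (CQM), where strongly complementary observables are Frobenius algebras which interact as bialgebras \cite{CoD11}.

Cockett and Srinivasan \cite{CoS21} connected the two subjects. Working in linearly distributive categories, they define a complementary system as a certain kind of linear bialgebra $A \dashvv B$. Their main result is that every $\dagger$-complementary system in the unitary core of a mixed unitary category is the splitting of a $\dagger$-binary idempotent on the $\dagger$-linear bialgebra induced on the free exponentials. Their proof, also presented in \cite[Section 9.4.4]{Sri23}, lifts the universal properties of $\oc$ and $\wn$ first to linear comonoids and then to linear bialgebras \cite[5.2--5.4]{CoS21}. It combines these with lemmas on splitting each kind of structure, and with a criterion for a splitting to be complementary \cite[Section 4]{CoS21}. We know of no other proof.

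The purpose of this article is to replace that development by one equation. A linear bialgebra has two duals, one for its monoid and one for its comonoid. They differ by a map $\sigma: A \to A$, which we call the twist. Let $s: A \to \oc A$ be the comonoid morphism which lifts the identity. Every operation $f: A^{\ox n} \to A$ induces an operation $f_!$ on $\oc A$, and if $f$ is a comonoid morphism then cofreeness gives
\[ f s = s^{\ox n} f_! . \]
The cases $n = 0, 2, 1$ show that $s$ preserves the unit, the multiplication and, through $\sigma$, the pair of duals. All that is needed on $\wn B$ follows by taking mates. No universal property for linear comonoids or linear bialgebras is required. Nor is a criterion for complementarity, since the splitting is the given system itself.

We prove the main result quoted above with no further hypothesis (Theorem \ref{thm:dagger}), and likewise its form without the dagger (Theorem \ref{thm:main}). In \cite[Theorem 5.5]{CoS21} the idempotent is also said to be \emph{sectional}. This is a condition on the monoid, on the comonoid, and on each of the two duals. Three of these four conditions always hold. The fourth, on the dual of the linear monoid, is false in general for the definitions of \cite{CoS21}: there the idempotent is always \emph{retractional}, but need not be sectional. We prove the fourth condition whenever $\sigma$ is a comonoid morphism, which includes the Frobenius algebras of CQM (Lemma \ref{lem:frob}). In all other cases no binary idempotent on an induced linear bialgebra has the stated properties (Proposition \ref{prop:converse}), and such cases exist (Lemma \ref{lem:example}). Thus the sectional statement is proved here for exactly those systems for which it is true.

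The idempotent we use is that of \cite{CoS21}. The displayed equation is an instance of the familiar identification of cocommutative comonoids with coalgebras for a free exponential \cite{Laf88,Mel09}, which Lemay \cite{Lem19} has applied to Hopf monoids. The facts about mates come from \cite{CS99,CKS00}. For interacting Frobenius algebras, the twist is the usual formula for the antipode \cite{CoD11,DD16}. What is added here is the reduction of the theorem by means of the twist, and the exact scope of the sectional clause.

\medskip
\noindent
{\bf Notation:} As in \cite{CoS21}, composites are written from left to right, so $fg$ applies $f$ first. Associativity and unit isomorphisms are suppressed, as are the laxors of the dagger.

\section{Preliminaries}

This section and the next only fix definitions, following \cite{CCS18,CoS21}.

A {\bf linearly distributive category} (LDC) \cite{CS97} has monoidal structures $(\ox,\top)$ and $(\oa,\bot)$ linked by coherent distributors, such as $\partial: (X \oa Y) \ox Z \to X \oa (Y \ox Z)$. All our LDCs are symmetric, as they must be for bialgebras in \cite{CoS21}. An {\bf isomix category} has a coherent isomorphism $\bot \to \top$, which induces a natural map $\mx: X \ox Y \to X \oa Y$. Its {\bf core} consists of the $Y$ for which this map is invertible for all $X$.

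A {\bf $\dagger$-LDC} has a contravariant functor $(\_)^\dagger$ which coherently exchanges the two monoidal structures, and a natural isomorphism $\iota: X \to X^{\dagger\dagger}$. A {\bf mixed unitary category} (MUC) is a $\dagger$-isomix category with a specified unitary core \cite{CCS18}. We use only that the unitary core lies in the core.

A {\bf linear functor} $F$ \cite{CS99} consists of a $\ox$-monoidal functor $(F_\ox,\phi_2,\phi_0)$, a $\oa$-comonoidal functor $(F_\oa,\psi_2,\psi_0)$, and natural strengths, among them
\[ \nu: F_\oa Y \ox F_\ox X \to F_\oa(Y \ox X), \qquad \bar\nu: F_\ox(X \oa Y) \to F_\ox X \oa F_\oa Y. \]
Its axioms include
\begin{equation}\label{eq:LF}
(1 \ox \phi_0)\nu = 1, \qquad (1 \ox \phi_2)\nu = (\nu \ox 1)\nu, \qquad
\nu F_\oa(\partial)\psi_2 = (\psi_2 \ox 1)\partial(1 \oa \nu).
\end{equation}
A {\bf linear transformation} $\theta: F \to G$ consists of a monoidal transformation $\theta_\ox: F_\ox \to G_\ox$ and a comonoidal transformation $\theta_\oa: G_\oa \to F_\oa$ which respect the strengths. For $\nu$ this means
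\begin{equation}\label{eq:LT}
(\theta_\oa \ox 1)\nu^F = (1 \ox \theta_\ox)\nu^G\theta_\oa .
\end{equation}

\section{Measurement}

A measurement in a MUC begins with a {\bf compaction}, that is, a retraction onto an object of the unitary core. Compactions are described in \cite{CoS21} by the following notion.

\begin{definition}
A {\bf binary idempotent} consists of $\bu: P \to Q$ and $\bv: Q \to P$ with $\bu\bv\bu = \bu$ and $\bv\bu\bv = \bv$. Write $e := \bu\bv$ and $e' := \bv\bu$. A {\bf splitting} is a pair of factorizations
\[ e = \big(P \xrightarrow{p} A \xrightarrow{s} P\big), \qquad e' = \big(Q \xrightarrow{r} B \xrightarrow{i} Q\big), \qquad \text{with } sp = 1,\ ir = 1. \]
\end{definition}

A splitting comes with the isomorphism $s\bu r: A \to B$. Any structure map on $P$ and $Q$ has a {\bf restriction} to $A$ and $B$, obtained by placing $s$ or $i$ on each input and $p$ or $r$ on each output.

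When $Q = P^\dagger$, the pair is a {\bf $\dagger$-binary idempotent} if $\iota\bu^\dagger = \bu$ and $\bv^\dagger = \bv\iota$. It is {\bf coring} if there is a natural $\kappa: X \oa P \to X \ox P$ with $(1 \ox e)\,\mx\,\kappa = 1 \ox e$ and $(1 \oa e)\,\kappa\,\mx = 1 \oa e$, and similarly with $P$ on the left.

\section{Complementarity}

In this section we recall linear bialgebras and complementary systems, and introduce the twist.

\subsection{Duals}

A {\bf dual} $(a,b): A \dashvv B$ is given by $a: \top \to A \oa B$ and $b: B \ox A \to \bot$ satisfying the snake equations. These make $b$ nondegenerate: $f \mapsto (1 \ox f)b$ is a bijection from maps $X \to A$ to maps $B \ox X \to \bot$, and similarly in the other variable.

Given duals $(a_j,b_j): A_j \dashvv B_j$, every $f: A_1 \to A_2$ therefore has a unique {\bf mate} $f^*: B_2 \to B_1$, determined by either of the equivalent equations
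\begin{equation}\label{eq:mate}
(f^* \ox 1)b_1 = (1 \ox f)b_2, \qquad a_1(f \oa 1) = a_2(1 \oa f^*).
\end{equation}
Nesting gives a dual $A_1 \ox A_2 \dashvv B_2 \oa B_1$. Taking mates reverses composition and turns $\ox$ into $\oa$, so the mate of a $\ox$-bialgebra is a $\oa$-bialgebra.

A linear functor $F$ takes a dual $(a,b)$ to the dual $(a_F,b_F): F_\ox A \dashvv F_\oa B$, where $a_F := \phi_0F_\ox(a)\bar\nu$ and $b_F := \nu F_\oa(b)\psi_0$ \cite{CKS00}. The next lemma is also standard \cite{CS99,CKS00}.

\begin{lemma}\label{lem:mates}
With respect to these duals:
\begin{enumerate}[(i)]
\item $\theta_\ox^* = \theta_\oa$ for every linear transformation $\theta: F \to G$;
\item $F_\ox(f)^* = F_\oa(f^*)$, $\phi_0^* = \psi_0$ and $\phi_2^* = \psi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Follow \eqref{eq:LT} by $F_\oa(b)\psi_0$. As $\theta_\oa$ is natural and comonoidal, this gives $(\theta_\oa \ox 1)b_F = (1 \ox \theta_\ox)b_G$.

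(ii) The first claim follows from the naturality of $\nu$, and the second from the first equation of \eqref{eq:LF}. The counit of a nested dual is $(h \ox 1)b_2$, where $h := \partial(1 \oa b_1)$. The other two equations of \eqref{eq:LF} give
\[ (1 \ox \phi_2)\big((h \ox 1)b_2\big)_F = (\nu F_\oa(h) \ox 1)(b_2)_F, \qquad \nu F_\oa(h) = (\psi_2 \ox 1)\partial\big(1 \oa (b_1)_F\big), \]
which together say that $\phi_2^* = \psi_2$.
\end{proof}

\subsection{Linear bialgebras}

When objects carry two duals, $(a,b)$ and $(a',b')$, we write $f^\circ$ for the mate under the unprimed duals and $f^\bullet$ for the mate under the primed ones. As in \cite{CoS21}, the linear monoids and comonoids in a bialgebra are symmetric. Their right duals, and the conditions on them, are then mirror images of the left ones, and we leave them implicit.

\begin{definition}
A {\bf linear bialgebra} $A \dashvv B$ consists of
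\begin{itemize}
\item a {\bf linear monoid}: a $\ox$-monoid $(A,m,u)$ with a dual $(a,b): A \dashvv B$, and
\item a {\bf linear comonoid}: a $\ox$-comonoid $(A,d,k)$ with a dual $(a',b'): A \dashvv B$,
\end{itemize}
such that $(A,m,u,d,k)$ is a $\ox$-bialgebra and $(B,d^\bullet,k^\bullet,m^\circ,u^\circ)$ is a $\oa$-bialgebra. It is {\bf self-linear} when an isomorphism $\alpha: A \to B$ is given.

It is a {\bf $\dagger$-linear bialgebra} if $B = A^\dagger$, both duals are {\bf $\dagger$-duals}, meaning $a(\iota \oa 1) = b^\dagger$ and $a'(\iota \oa 1) = b'^\dagger$, and $(d^\bullet,k^\bullet,m^\circ,u^\circ) = (d^\dagger,k^\dagger,m^\dagger,u^\dagger)$. It is {\bf $\dagger$-self-linear} if also $\alpha = \iota\alpha^\dagger$.
\end{definition}

A self-linear bialgebra {\bf is the splitting} of a binary idempotent on a linear bialgebra $P \dashvv Q$ if $\alpha = s\bu r$, and its eight operations and two duals are the restrictions of those of $P \dashvv Q$. The idempotent may respect the structure of $P \dashvv Q$ in the following ways.
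\[
\begin{array}{l||l|l}
 & \textbf{sectional} & \textbf{retractional} \\ \hline
\text{on a monoid} & (e \ox e)m = (e \ox e)me, \quad u = ue & me = (e \ox e)me \\ \hline
\text{on a comonoid} & ed = ed(e \ox e) & d(e \ox e) = ed(e \ox e), \quad k = ek \\ \hline
\text{on a dual} & a(1 \oa e') = a(e \oa e') & a(e \oa 1) = a(e \oa e') \\
 & (1 \ox e)b = (e' \ox e)b & (e' \ox 1)b = (e' \ox e)b
\end{array}
\]
It is sectional, or retractional, on a linear monoid, comonoid or bialgebra when it is so on each constituent.

\begin{definition}
The {\bf twist} of two duals $(a,b), (a',b'): A \dashvv B$ is the unique $\sigma: A \to A$ with $b = (1 \ox \sigma)b'$, namely $\sigma = (a' \ox 1)\partial(1 \oa b)$. A linear bialgebra is {\bf regular} if its twist is a comonoid morphism on $(A,d,k)$.
\end{definition}

The twist turns the preservation of two duals into the preservation of one unary operation:

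\begin{lemma}\label{lem:twist}
Let $A_1 \dashvv B_1$ and $A_2 \dashvv B_2$ each carry two duals, with twists $\sigma_1$ and $\sigma_2$. A map $f: A_1 \to A_2$ has $f^\circ = f^\bullet$ if and only if $f\sigma_2 = \sigma_1 f$.
\end{lemma}
\begin{proof}
By \eqref{eq:mate}, $(f^\circ \ox 1)b_1 = (1 \ox f\sigma_2)b_2'$ and $(f^\bullet \ox 1)b_1 = (1 \ox \sigma_1 f)b_2'$. Both $b_1$ and $b_2'$ are nondegenerate.
\end{proof}

\subsection{Complementary systems}

In this subsection we identify $B$ with $A$ along $\alpha$, and $\bot$ with $\top$. Put $t := k^\bullet$ and $\ell := u^\circ$. Let $\chi := (a c_\oa \ox 1)\partial(1 \oa m): A \to B \oa A$ be the coaction of the linear monoid, where $c_\oa$ is the symmetry.

\begin{definition}[\cite{CoS21}]
A {\bf complementary system} in an isomix category is a self-linear bialgebra which is commutative and cocommutative, and which satisfies
\[ \textup{\bf [comp.1]}\ \ (t \ox 1)b = k, \qquad \textup{\bf [comp.2]}\ \ td(1 \ox \ell) = u, \qquad \textup{\bf [comp.3]}\ \ t\chi = t \oa t, \]
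together with their arrow-reversed (`op') forms. It is a {\bf $\dagger$-complementary system} if it is $\dagger$-self-linear.
\end{definition}

The next two lemmas show what regularity means for these systems. They are not used in the proofs of the theorems. Call a system in the core {\bf Frobenius} if, on identifying $\oa$ with $\ox$ along $\mx$, one has $b = m\ell$ and $a' = td$. This is the situation in CQM, where each dual is the cup and cap of the corresponding Frobenius algebra.

\begin{lemma}\label{lem:frob}
Every Frobenius complementary system is regular.
\end{lemma}
\begin{proof}
We make the usual antipode calculation \cite{CoD11,CoS21}. Here $\sigma = (td \ox 1)(1 \ox m\ell)$. Pairing the first output of {\bf [comp.3]} with an input, using $b$, and applying {\bf [comp.1]} gives $(1 \ox t)m = kt$. So
\[ d(\sigma \ox 1)m = (1 \ox t)\,m\,d\,(1 \ox \ell) = k\,t\,d\,(1 \ox \ell) = ku, \]
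where the first step is the bialgebra law with commutativity and cocommutativity, and the last is {\bf [comp.2]}. Thus $\sigma$ is an antipode. The antipode of a cocommutative Hopf monoid in a symmetric monoidal category is a comonoid morphism; see \cite[Section 2.3]{Lem19}.
\end{proof}

The category $\Rel$ of sets and relations is a $\dagger$-isomix category in which both tensors are the cartesian product and $\dagger$ is the converse. It has free exponential modalities: the finite multisets on $X$ form the cofree cocommutative comonoid $\oc X$ \cite{Mel09,Lem19}, and the converse structure is the free commutative monoid $\wn X$.

\begin{lemma}\label{lem:example}
There is a $\dagger$-complementary system in $\Rel$ which is not regular.
\end{lemma}
\begin{proof}
Let $A = B = \mathbb{Z}/4$ and $\alpha = 1$. Let $\pi$ exchange $1$ and $2$, and fix $0$ and $3$. With $x$ and $y$ ranging over $A$, define relations
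\[
\begin{array}{llll}
m: (x,x) \sim x, & u: * \sim x, & a: * \sim (x,\pi x), & b = a^\dagger, \\
d: x+y \sim (x,y), \quad & k: 0 \sim *, \quad & a': * \sim (x,x), \quad & b' = a'^\dagger.
\end{array}
\]
Both pairs are $\dagger$-duals, since $\pi^2 = 1$. Every permutation preserves $m$ and $u$, so $m^\circ = m^\dagger$ and $u^\circ = u^\dagger$. Also $d^\bullet = d^\dagger$ and $k^\bullet = k^\dagger$. Hence $B$ carries the group bialgebra of $\mathbb{Z}/4$, given by addition and copying, and $A$ carries its converse. This is a commutative and cocommutative $\dagger$-self-linear bialgebra.

We have $t: * \sim 0$, $\ell: x \sim *$ and $\chi: x \sim (\pi x,x)$. So {\bf [comp.1]} and {\bf [comp.3]} hold because $\pi 0 = 0$, and {\bf [comp.2]} holds because every element has a negative. The `op' forms are the converses of these equations.

The twist is $\pi$, which preserves $d$ only if it is additive. But $\pi(1+1) = 1$, whereas $\pi 1 + \pi 1 = 0$.
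\end{proof}

\section{Exponential modalities}

A {\bf $(\oc,\wn)$-LDC} \cite{BCS96,CS99} has a linear comonad $(\oc,\wn)$, whose counit consists of $\epsilon: \oc X \to X$ and $\eta: X \to \wn X$. It also has cocommutative $\ox$-comonoids $(\oc X,\Delta,w)$ and commutative $\oa$-monoids $(\wn X,\nabla,z)$. The pairs $(\epsilon,\eta)$, $(\Delta,\nabla)$ and $(w,z)$ are linear transformations from $(\oc,\wn)$ to the identity, to $(\oc \ox \oc, \wn \oa \wn)$ and to $(\top,\bot)$ respectively. The modalities are {\bf free} if every map from a cocommutative comonoid to $X$ factors through $\epsilon$ by a unique comonoid morphism, and dually for $\wn X$.

Write $(a_!,b_?): \oc A \dashvv \wn B$ for the image of a dual $(a,b)$. Whichever dual is used, Lemma \ref{lem:mates}(i) gives
\begin{equation}\label{eq:expmates}
\epsilon^* = \eta, \qquad \Delta^* = \nabla, \qquad w^* = z.
\end{equation}
For $f: A^{\ox n} \to A$ with $n \le 2$, put $f_! := \phi_n\,\oc f: (\oc A)^{\ox n} \to \oc A$, where $\phi_1 := 1$. Since $\Delta$, $w$ and $\epsilon$ are monoidal natural transformations,
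\begin{equation}\label{eq:lift}
f_! \text{ is a comonoid morphism}, \qquad f_!\,\epsilon = \epsilon^{\ox n}f.
\end{equation}

\begin{lemma}\label{lem:induced}
A linear monoid $A \dashvv B$ and a second dual $(a',b')$, with twist $\sigma$, give a linear bialgebra $\oc A \dashvv \wn B$ with operations $m_!, u_!, \Delta, w$ and duals $(a_!,b_?)$, $(a'_!,b'_?)$. Its twist is $\sigma_! = \oc\sigma$.
\end{lemma}
\begin{proof}
Monoidal functors preserve monoids, so $\oc A$ is a $\ox$-bialgebra by \eqref{eq:lift}. By \eqref{eq:expmates}, $\Delta^\bullet = \Delta^\circ$ and $w^\bullet = w^\circ$. So the structure on $\wn B$ is the $\circ$-mate of a bialgebra, and hence a bialgebra. The naturality of $\nu$ gives $b_? = (1 \ox \oc\sigma)b'_?$.
\end{proof}

This is the {\bf induced} linear bialgebra of \cite{CoS21}. We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $A \dashvv B$ be a complementary system in a $(\oc,\wn)$-isomix category with free exponential modalities. Then $A \dashvv B$ is the splitting of a binary idempotent on the induced linear bialgebra $\oc A \dashvv \wn B$. This binary idempotent is:
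\begin{enumerate}[(i)]
\item sectional on the linear comonoid and on the monoid $(\oc A,m_!,u_!)$, and retractional on the linear monoid;
\item sectional on the whole linear bialgebra, if the system is regular.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $s: A \to \oc A$ be the comonoid morphism with $s\epsilon = 1$. For every comonoid morphism $f: A^{\ox n} \to A$,
\begin{equation}\label{eq:key}
f s = s^{\ox n} f_!\,,
\end{equation}
because, by \eqref{eq:lift}, both sides are comonoid morphisms whose composite with $\epsilon$ is $f$. By the bialgebra laws this applies to $m$ and $u$.

Put $r := s^\bullet: \wn B \to B$, so that $\eta r = (s\epsilon)^\bullet = 1$. Then
\[ \bu := \epsilon\,\alpha\,\eta, \qquad \bv := r\,\alpha^{-1}s \]
is a binary idempotent. It splits as $e = \epsilon s$ and $e' = r\eta$, and $s\bu r = \alpha$.

\emph{The splitting is the given system.} By \eqref{eq:lift} and its $\circ$-mate, for $f = m, u$ we have
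\[ s^{\ox n}f_!\,\epsilon = (s\epsilon)^{\ox n}f = f, \qquad \eta\,(f_!)^\circ\, r^{\oa n} = f^\circ(\eta r)^{\oa n} = f^\circ. \]
As $s$ is a comonoid morphism, $s\Delta(\epsilon \ox \epsilon) = d$ and $sw = k$. The $\bullet$-mates of these equations are $(\eta \oa \eta)\nabla r = d^\bullet$ and $zr = k^\bullet$. Finally $\epsilon^* = \eta$ gives, for either dual,
\[ a_!(\epsilon \oa r) = a(1 \oa \eta r) = a, \qquad (\eta \ox s)b_? = (1 \ox s\epsilon)b = b. \]

(i) Using \eqref{eq:key}, $r = s^\bullet$ and $\eta = \epsilon^\circ$, the left sides of the required equations are
\begin{align*}
(e \ox e)m_! &= (\epsilon \ox \epsilon)ms, & u_! &= us, & e\Delta &= \epsilon d(s \ox s), \\
a'_!(1 \oa e') &= a'(s \oa \eta), & (1 \ox e)b'_? &= (r \ox \epsilon)b', \\
a_!(e \oa 1) &= a(s \oa \eta), & (e' \ox 1)b_? &= (r \ox \epsilon)b, & m_!\,e &= (\epsilon \ox \epsilon)ms.
\end{align*}
In each of these values, every input begins with $\epsilon$ or $r$ and every output ends with $s$ or $\eta$. They are therefore unchanged by a further $e$ or $e'$ on any input or output, as required.

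(ii) If the system is regular, \eqref{eq:key} applies to $\sigma$ and gives $\sigma s = s\sigma_!$. By Lemma \ref{lem:twist}, $r = s^\circ$. So the middle row above also holds for the unprimed dual.
\end{proof}

The proof applies to any self-linear bialgebra with $d$ cocommutative, and uses neither the mix map nor the freeness of $\wn$. The hypothesis in (ii) cannot be avoided, even by changing the idempotent or the object whose exponential is taken:

\begin{proposition}\label{prop:converse}
If a self-linear bialgebra is the splitting of a sectional binary idempotent on any induced linear bialgebra $\oc C \dashvv \wn D$, then it is regular.
\end{proposition}
\begin{proof}
Let $(p,s,r,i)$ be the splitting, and let $\beta$ be the counit of the unprimed dual on $\oc C \dashvv \wn D$. Precomposing $(1 \ox e)\beta = (e' \ox e)\beta$ with $1 \ox s$ gives
\[ (1 \ox s)\beta = (r \ox 1)(i \ox s)\beta = (r \ox 1)b. \]
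So $s^\circ = r$, and likewise $s^\bullet = r$. By Lemmas \ref{lem:twist} and \ref{lem:induced}, $\sigma s = s\,\oc\tau$, where $\tau$ is the twist on $C$.

Precomposing $e\Delta = e\Delta(e \ox e)$ with $s$ gives $s\Delta = d(s \ox s)$, and $sw = k$ by restriction. Thus $s$ is a comonoid morphism, and so is $\sigma s = s\,\oc\tau$. Hence $\sigma d = \sigma s\Delta(p \ox p) = d(\sigma \ox \sigma)$ and $\sigma k = \sigma s w = k$.
\end{proof}

The system of Lemma \ref{lem:example} is therefore a counterexample to the sectional clause of \cite[Theorem 5.5]{CoS21}. The step which fails is \cite[Corollary 5.4]{CoS21}, which requires $s^\circ = s^\bullet$. In the example, $s$ relates $x$ to every multiset with sum $x$. So $s^\bullet$ sends the multiset $[1,1]$ to $2$, whereas $s^\circ$ sends it to $\pi(\pi 1 + \pi 1) = 0$.

\medskip

It remains to add the dagger. In a {\bf $\dagger$-$(\oc,\wn)$-LDC} the exponential structure is $\dagger$-linear \cite{CCS18,CoS21}. This provides a linear natural isomorphism, the preservator, with components
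\[ \bar\rho: \oc(X^\dagger) \to (\wn X)^\dagger, \qquad \rho: (\oc X)^\dagger \to \wn(X^\dagger), \qquad \text{such that } \iota_{\oc X} = \oc(\iota)\,\bar\rho\,\rho^\dagger. \]
Identify $(\oc X)^\dagger$ with $\wn(X^\dagger)$ along $\rho$. The naturality and comonoidality of $\rho$, and the $\dagger$-linearity of the three transformations, then read
\begin{equation}\label{eq:dag}
(\oc f)^\dagger = \wn(f^\dagger), \qquad \phi_n^\dagger = \psi_n, \qquad \epsilon^\dagger = \eta, \qquad \Delta^\dagger = \nabla, \qquad w^\dagger = z.
\end{equation}
These are the same rules that mates obey, by Lemma \ref{lem:mates}(ii) and \eqref{eq:expmates}.

\begin{theorem}\label{thm:dagger}
Let $A \dashvv A^\dagger$ be a $\dagger$-complementary system in a $\dagger$-$(\oc,\wn)$-isomix category with free exponential modalities. Then the induced linear bialgebra is a $\dagger$-linear bialgebra, and the binary idempotent of Theorem \ref{thm:main}, whose splitting is the given system, is a $\dagger$-binary idempotent. If the system lies in the unitary core of a MUC, the idempotent is coring and $\epsilon: \oc A \to A$ is a compaction.
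\end{theorem}
\begin{proof}
Since mates and daggers obey the same rules, $\Delta^\bullet = \Delta^\dagger$, $w^\bullet = w^\dagger$, and
\[ (f_!)^\circ = \wn(f^\circ)\psi_n = \wn(f^\dagger)\psi_n = (f_!)^\dagger \qquad \text{for } f = m, u. \]
With $\rho$ written out, the dual $\oc A \dashvv (\oc A)^\dagger$ induced by $(a,b)$ is $\big(a_!(1 \oa \rho^{-1}),\,(\rho \ox 1)b_?\big)$. Lemma \ref{lem:mates}(i), applied to the preservator, gives $(b^\dagger)_!(\bar\rho \oa 1) = (b_?)^\dagger(1 \oa \rho)$. Together with $a(\iota \oa 1) = b^\dagger$ and the naturality of $\bar\nu$, this yields
\[ a_!(\iota_{\oc A} \oa \rho^{-1}) = (b^\dagger)_!(\bar\rho\rho^\dagger \oa \rho^{-1}) = (b_?)^\dagger(\rho^\dagger \oa 1) = \big((\rho \ox 1)b_?\big)^\dagger. \]
So this is a $\dagger$-dual, and the same holds for the primed dual. The induced linear bialgebra is thus $\dagger$-linear.

Both $s^\dagger$ and $r = s^\bullet$ are monoid morphisms from $\wn(A^\dagger)$ to $(A^\dagger,d^\dagger,k^\dagger)$, and $\eta s^\dagger = 1 = \eta r$. By freeness $r = s^\dagger$. Hence $\bu = \epsilon\alpha\epsilon^\dagger$ and $\bv = s^\dagger\alpha^{-1}s$. As in \cite[Section 3]{CoS21}, $\alpha = \iota\alpha^\dagger$ and the naturality of $\iota$ now give
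\[ \iota\bu^\dagger = \epsilon\,\iota\alpha^\dagger\epsilon^\dagger = \bu, \qquad \bv^\dagger = s^\dagger\alpha^{-1}\iota\, s^{\dagger\dagger} = \bv\iota. \]

If $A$ lies in the unitary core, the retraction $\epsilon$ is a compaction by definition. The map $\kappa := (1 \oa \epsilon)\,\mx^{-1}(1 \ox s)$ and its mirror image satisfy the coring equations, by the naturality of $\mx$ and $e\epsilon = \epsilon$.
\end{proof}

\section{Conclusion}

A complementary system is recovered from its free exponentials because the canonical map $s: A \to \oc A$ commutes with every operation which preserves copying and discarding. The unit and the multiplication always do so. Whether the twist does so decides whether the resulting idempotent is sectional on both duals. The complementarity equations enter only at this last point: for Frobenius algebras they make the twist the antipode, and hence a comonoid morphism.

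\begin{thebibliography}{99}

\bibitem{BCS96} R. Blute, J.R.B. Cockett and R.A.G. Seely (1996): \emph{! and ? -- Storage as tensorial strength}. Mathematical Structures in Computer Science 6(4), pp. 313--351.

\bibitem{CCS18} R. Cockett, C. Comfort and P.V. Srinivasan (2021): \emph{Dagger linear logic for categorical quantum mechanics}. Logical Methods in Computer Science 17(4). arXiv:1809.00275.

\bibitem{CKS00} J.R.B. Cockett, J. Koslowski and R.A.G. Seely (2000): \emph{Introduction to linear bicategories}. Mathematical Structures in Computer Science 10(2), pp. 165--203.

\bibitem{CS97} J.R.B. Cockett and R.A.G. Seely (1997): \emph{Weakly distributive categories}. Journal of Pure and Applied Algebra 114(2), pp. 133--173.

\bibitem{CS99} J.R.B. Cockett and R.A.G. Seely (1999): \emph{Linearly distributive functors}. Journal of Pure and Applied Algebra 143, pp. 155--203.

\bibitem{CoS21} R. Cockett and P.V. Srinivasan (2021): \emph{Exponential Modalities and Complementarity (extended abstract)}. Applied Category Theory 2021. arXiv:2103.05191. Numbered references are to the extended abstract.

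\bibitem{CoD11} B. Coecke and R. Duncan (2011): \emph{Interacting quantum observables: categorical algebra and diagrammatics}. New Journal of Physics 13, 043016.

\bibitem{DD16} R. Duncan and K. Dunne (2016): \emph{Interacting Frobenius algebras are Hopf}. LICS 2016. arXiv:1601.04964.

\bibitem{Gir87} J.-Y. Girard (1987): \emph{Linear logic}. Theoretical Computer Science 50, pp. 1--101.

\bibitem{Laf88} Y. Lafont (1988): \emph{Logiques, cat\'egories et machines}. Ph.D. thesis, Universit\'e Paris VII.

\bibitem{Lem19} J.-S.P. Lemay (2019): \emph{Lifting coalgebra modalities and MELL model structure to Eilenberg-Moore categories}. Logical Methods in Computer Science 15(4:8). arXiv:1804.11116.

\bibitem{Mel09} P.-A. Melli\`es (2009): \emph{Categorical semantics of linear logic}. Panoramas et Synth\`eses 27, Soci\'et\'e Math\'ematique de France.

\bibitem{Sri23} P.V. Srinivasan: \emph{Dagger linear logic and categorical quantum mechanics}. Ph.D. thesis, University of Calgary. arXiv:2303.14231.

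\end{thebibliography}

\end{document}
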